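# The Simes Inequality Fails for $t$ and $F$ Tests on Correlated Normal Data

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The Simes test combines dependent p-values and is known to keep its level under several forms of positive dependence. Läuter conjectured that it keeps its level whenever two-sided $F$ or beta tests are applied to the coordinates of normal data, whatever their covariance matrix. We show that this conjecture is false for all numerator and denominator degrees of freedom, and in particular for ordinary two-sided $t$ tests at every sample size. The inequality always holds for two tests. For every larger number of tests it fails at all sufficiently small levels. When the number of tests is unrestricted it fails at every level $\alpha\in(0,1)$, by at least a constant multiple of $\alpha(1-\alpha)$, for a positive definite covariance matrix with positive entries. The same failures occur for one-sided $t$ tests. It follows that the Benjamini–Hochberg procedure applied to $t$ tests can exceed its nominal false discovery rate even when all null hypotheses are true. The proof reduces the leading error term to a Euclidean integral, which is evaluated exactly as the probability of an explicit event.

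KEYWORDS: Dependent p-Values, False Discovery Rate, Global Null Hypothesis, Läuter's Conjecture, Multiple Testing, Studentization.

## 1. INTRODUCTION

Given ordered p-values $p_{(1)}\le\dots\le p_{(n)}$, the test of Simes (1986) rejects the intersection of the $n$ null hypotheses if $p_{(k)}\le k\alpha/n$ for some $k$. It has level $\alpha$ when the Simes inequality

$$
\Pr\{p_{(k)}\le k\alpha/n\ \text{ for some } k\}\le\alpha \tag{1}
$$

holds under this intersection. The inequality is the usual justification for the procedures of Hochberg (1988) and Hommel (1988). Its left side is also the false discovery rate of the procedure of Benjamini and Hochberg (1995) when all null hypotheses are true.

For independent uniform p-values, (1) is an equality (Simes, 1986), while under arbitrary dependence it can fail by a factor of order $\log n$ (Hommel, 1983). It holds under multivariate total positivity (Sarkar and Chang, 1997; Sarkar, 1998) and under positive regression dependence (Benjamini and Yekutieli, 2001). For two normal statistics with known variances, it can fail for negatively correlated one-sided tests, but holds for two-sided tests at every correlation (Hochberg and Rom, 1995; Samuel-Cahn, 1996).

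For three or more two-sided tests, these dependence conditions cover only special covariance matrices. On the basis of simulations, Läuter conjectured in a 2013 lecture that no condition is needed: (1) should hold for two-sided $F$ or beta tests applied to normal data with any covariance matrix. We rely on the accounts of this conjecture in Bodnar and Dickhaus (2017) and Zhang (2026).

The closest earlier work concerns statistics with known variances or with one common variance estimate. Block et al. (2013) and Bodnar and Dickhaus (2017) treat multivariate $t$ and elliptical distributions, and Zhang (2026) proves (1) for further classes of two-sided Gaussian tests. When some null hypotheses are false, the Benjamini–Hochberg procedure is known to be able to exceed its nominal level under Gaussian dependence; see Wei (2026) and the references there. Examples that use false null hypotheses do not contradict (1). To our knowledge, no counterexample to Läuter's conjecture has been given.

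We study the standard setting in which each variable is tested with its own variance estimate, and obtain the following results for all degrees of freedom.

(a) The conjecture is true for two tests and false for every number $n\ge3$ of tests. For an explicit family of covariance matrices, we find the leading term of the excess in (1) and show that it is positive.

(b) At every level, including $0.05$, there is a counterexample with a positive definite covariance matrix whose entries are all positive. The relative excess can be kept bounded away from zero as $\alpha\to0$.

(c) The counterexamples also apply to one-sided $t$ tests. With known variances and nonnegative correlations, one-sided normal tests satisfy (1) (Benjamini and Yekutieli, 2001). In this case studentization alone destroys the inequality.

The construction rests on the fact that a very small p-value typically comes from a very small residual vector. After rescaling, the residual vectors of two tests have a nearly constant joint density, so each pair behaves like an independent pair and contributes no leading-order error. The sign of the error is then determined by an interaction among three tests. We make the three residual vectors collinear and show that this interaction is positive. Adding independent tests carries the violation from small levels to all levels.

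The excess we obtain is small, and our constants are not uniform in the residual degrees of freedom. The corresponding question for two-sided tests with known variances is not settled here.

## 2. METHODOLOGY

### 2.1. Statistical Model

Fix integers $m,\nu\ge1$. Let $\mathcal C_n$ be the set of positive semidefinite $n\times n$ matrices with positive diagonal. For $\Sigma\in\mathcal C_n$, consider an $(m+\nu)\times n$ matrix with independent $N_n(0,\Sigma)$ rows, and split its $i$th column into $U_i\in\mathbb R^m$ and $V_i\in\mathbb R^\nu$. The $i$th test statistic is

$$
F_i=\frac{|U_i|^2/m}{|V_i|^2/\nu},
$$

where $|\cdot|$ is the Euclidean norm. This is the canonical form of the coordinatewise $F$ tests in a multivariate normal linear model when all null hypotheses are true; see Section 4.1.

For independent standard normal vectors $U\in\mathbb R^m$ and $V\in\mathbb R^\nu$, let $H(r)=\Pr(|V|\le r|U|)$, $r\ge0$. This function is continuous and strictly increasing, and the p-values are

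$$
p_i=H\bigl(|V_i|/|U_i|\bigr),\qquad i=1,\dots,n. \tag{2}
$$

Each $p_i$ is exactly uniform on $[0,1]$ and is unchanged when the $i$th column is rescaled. The beta statistic $|U_i|^2/(|U_i|^2+|V_i|^2)$ gives the same p-value. For $m=1$, so does the two-sided $t$ test with $\nu$ degrees of freedom.

Write $S(\Sigma,\alpha)$ for the left side of (1) with the p-values (2). Läuter's conjecture asserts that

$$
S(\Sigma,\alpha)\le\alpha\qquad\text{for all } n,\ \Sigma\in\mathcal C_n \text{ and }\alpha\in(0,1). \tag{3}
$$

For $m=1$ we also consider the one-sided p-values, given by $p_i^+=p_i/2$ if $U_i>0$ and $p_i^+=1-p_i/2$ otherwise. The corresponding rejection probability is denoted by $S^+(\Sigma,\alpha)$.

### 2.2. Construction

Let $n\ge3$, and fix a number $\eta$ satisfying

**(C1)** $\ 0<\eta\le 1/(2n\nu+1)$.

Put $a_1=0$, $a_2=\eta$ and $a_3=\dots=a_n=1$. For $0<\theta\le1$, define

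$$
\Sigma_\theta=\bigl(1+\theta^2a_ia_j\bigr)_{i,j=1}^n. \tag{4}
$$

The data can then be represented as

$$
U_i=U+\theta a_iU',\qquad V_i=V+\theta a_iV', \tag{5}
$$

where $U,U'\in\mathbb R^m$ and $V,V'\in\mathbb R^\nu$ are independent standard normal vectors. In particular, $V_2=(1-\eta)V_1+\eta V_3$. The matrix $\Sigma_\theta$ has rank two, and positive definite examples will be obtained by perturbation.

### 2.3. Local Representation of the Rejection Event

Under (4) we have $p_3=\dots=p_n$, so the Simes test is a weighted test of three p-values. Set

$$
u=1/n,\qquad w_1=w_2=u,\qquad w_3=1-2u.
$$

For $q\in[0,\infty)^3$ and $J\subseteq\{1,2,3\}$, let

$$
R_J(q)=\mathbf 1\Bigl\{\max_{i\in A}q_i\le\sum_{i\in A}w_i\ \text{ for some nonempty }A\subseteq J\Bigr\},
$$

and define

$$
D=R_{123}-R_1-R_2-R_3.
$$

The Simes test rejects exactly when, for some $k$, there is a set of $k$ p-values that are all at most $k\alpha/n$. If such a set contains a copy of $p_3$, it may be enlarged to contain all copies. The rejection indicator is therefore $R_{123}(p_1/\alpha,p_2/\alpha,p_3/\alpha)$. Since $\Pr(p_i\le\alpha w_i)=\alpha w_i$,

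$$
S(\Sigma_\theta,\alpha)-\alpha=\mathbb E\,D(p_1/\alpha,p_2/\alpha,p_3/\alpha). \tag{6}
$$

Note that $|D|\le2$, and that $D(q)=0$ unless at least two coordinates of $q$ are at most $1$.

For $m=1$, the problem has a geometric interpretation. Each data column determines a point of projective space, and $V_i/U_i$ is its central projection onto the tangent space at the numerator axis. The Simes test rejects when the centered maximal function of the empirical measure of these points, evaluated at the axis, is at least $1/\alpha$. The best weak-type constant for the centered maximal function on the line exceeds one (Melas, 2003). That result is not used below. It concerns fixed configurations of points, whereas (6) averages over their random scale.

## 3. MAIN RESULTS

Let $\xi$ and $\zeta$ be independent and uniform on the unit ball of $\mathbb R^\nu$, and define

$$
I=\Pr\bigl\{|\xi|^\nu\le 2/n<|(1-\eta)\xi+\eta\zeta|^\nu\bigr\},\qquad
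\gamma=\frac{\mathbb E|U|^{2\nu}}{(\mathbb E|U|^{\nu})^2}=\frac{\Gamma(m/2)\,\Gamma(m/2+\nu)}{\Gamma\{(m+\nu)/2\}^2}. \tag{7}
$$

We keep $m,\nu,n,\eta$ fixed and consider the regime

**(C2)** $\ \theta\to0$ and $\alpha/\theta^\nu\to0$.

The first result identifies the leading error in the Simes inequality.

**Theorem 1.** *Let $m,\nu\ge1$ and $n\ge3$. Under (C1) and (C2),*

$$
S(\Sigma_\theta,\alpha)=\alpha+\{\gamma I+o(1)\}\,\frac{\alpha^2}{\theta^\nu}, \tag{8}
$$

*and $I>0$. For $m=1$, the same expansion holds for $S^+$, with $2\gamma$ in place of $\gamma$.*

Condition (C2) imposes no relation between the rates at which $\theta$ and $\alpha/\theta^\nu$ tend to zero. One may therefore fix either quantity at a small value and let the other decrease. This gives two kinds of counterexample.

**Theorem 2.** *For all $m,\nu\ge1$ and $n\ge3$, there are $\alpha_0\in(0,1/2)$ and $c_1>0$ with the following properties.*

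*(i) There is a single $\Sigma\in\mathcal C_n$ with positive entries such that $S(\Sigma,\alpha)>\alpha$ for every $\alpha\in(0,\alpha_0]$.*

*(ii) For every $\alpha\in(0,\alpha_0]$, there is a positive definite $\Sigma\in\mathcal C_n$ with positive entries such that $S(\Sigma,\alpha)\ge(1+c_1)\alpha$.*

*For $m=1$, both statements also hold for $S^+$.*

Thus (3) is false for every pair of degrees of freedom. By part (ii), even the weaker statement $\sup_\Sigma S(\Sigma,\alpha)/\alpha\to1$ as $\alpha\to0$ is false for three tests. The next result removes the restriction to small levels.

**Theorem 3.** *For all $m,\nu\ge1$, there is $c=c(m,\nu)>0$ with the following property. For every $\alpha\in(0,1)$, there are an integer $n$ and a positive definite $\Sigma\in\mathcal C_n$ with positive entries such that*

$$
S(\Sigma,\alpha)\ge\alpha+c\,\alpha(1-\alpha). \tag{9}
$$

*For $m=1$, the same holds for $S^+$.*

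The rejection probability is continuous in $\Sigma$ by Lemma 6. At each level, the inequality therefore fails on a nonempty open set of positive definite matrices.

Finally, three tests are needed to violate (3).

**Theorem 4.** *For all $m,\nu\ge1$, $\Sigma\in\mathcal C_2$ and $\alpha\in(0,1)$, one has $S(\Sigma,\alpha)\le\alpha$.*

The proof of Theorem 4 combines the mixture representation of Kibble (1941) with the usual argument under positive regression dependence. Together with Theorem 2, it shows that for any given degrees of freedom, the Simes inequality holds for all covariance matrices and all levels if and only if $n\le2$.

## 4. APPLICATIONS

### 4.1. Multivariate Linear Models

Let $Y=XB+E$, where the design $X$ is fixed and the rows of $E$ are independent $N_n(0,\Sigma)$. Suppose that the same estimable linear hypothesis of rank $m$ is tested for each of the $n$ responses, with $\nu\ge1$ residual degrees of freedom. Choose orthonormal bases of the hypothesis space and the residual space, which are mutually orthogonal. When all hypotheses are true, the coordinates of the $i$th column of $Y$ in these bases are the vectors $U_i$ and $V_i$ of Section 2.1.

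Theorems 2 and 3 thus apply to every such design. With $N$ observations, examples are:

- the one-sample $t$ test, with $(m,\nu)=(1,N-1)$;
- the two-sample $t$ test and the test of a simple regression slope, with $(m,\nu)=(1,N-2)$;
- one-way analysis of variance with $g$ groups, with $(m,\nu)=(g-1,N-g)$.

No finite sample size makes the Simes test valid for all covariance matrices.

### 4.2. False Discovery Rate Under the Global Null Hypothesis

The Benjamini–Hochberg procedure at level $\alpha$ makes at least one rejection exactly when the Simes test rejects. If all null hypotheses are true, its false discovery proportion is the indicator of this event, so its false discovery rate is $S(\Sigma,\alpha)$. By Theorem 3, this rate can exceed $\alpha$ at every nominal level, for one-sided as well as two-sided $t$ tests on positively correlated normal data.

For the procedures of Hochberg and Hommel, our results remove the justification through (1). They do not show that these procedures exceed their familywise error rate, because the Simes test can reject without either procedure rejecting an individual hypothesis.

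## 5. A WORKED EXAMPLE

Take three two-sided $t$ tests with $m=\nu=1$, and let $\eta=1/7$. Then $\gamma=\pi/2$. Given $\zeta$, the values of $\xi$ that satisfy the event in (7) form an interval of length $(|\zeta|-2/3)_+/6$. Hence

$$
I=\tfrac1{12}\,\mathbb E(|\zeta|-2/3)_+=\frac1{216},\qquad
S(\Sigma_\theta,\alpha)=\alpha+\Bigl\{\frac{\pi}{432}+o(1)\Bigr\}\frac{\alpha^2}{\theta}.
$$

An excess of this size would be hard to detect by simulation.

The value of $I$ can be checked by a separate calculation. Since the pair terms in the proof of Lemma 5 integrate to zero, $I$ is the integral of the three-way interaction

$$
T=R_{123}-R_{12}-R_{13}-R_{23}+R_1+R_2+R_3. \tag{10}
$$

Rescale the thresholds to $1,2,3$, and label an argument $\mathsf a$, $\mathsf b$ or $\mathsf c$ according as it lies in $[0,1]$, $(1,2]$ or $(2,3]$. Up to permutation, $T$ equals $1$ on $\mathsf{aaa}$, $\mathsf{bcc}$ and $\mathsf{ccc}$, equals $-1$ on $\mathsf{abb}$, equals $-2$ on $\mathsf{bbb}$, and vanishes elsewhere. Adding interval lengths gives Table 1.

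*Table 1: The integral of $T(|x|,|6x+y|/7,y)$ over $x\in\mathbb R$.*

| Range of $y$ | $[0,1]$ | $(1,2]$ | $(2,3]$ |
|---|---|---|---|
| Integral over $x$ | $1/3$ | $-7/3$ | $5/3+y/6$ |

Integration over $0\le y\le3$ gives $1/3-7/3+25/12=1/12$. Doubling to account for $y<0$ and dividing by the area $36$ of $[-3,3]^2$ again gives $1/216$.

## APPENDIX

Throughout, $\omega$ is the volume of the unit ball of $\mathbb R^\nu$, and $\lambda$ is Lebesgue measure on $\mathbb R^\nu$ divided by $\omega$. The map $x\mapsto|x|^\nu$ sends $\lambda$ to Lebesgue measure on $[0,\infty)$. For $x,y\in\mathbb R^\nu$, write

$$
x_1=x,\qquad x_2=(1-\eta)x+\eta y,\qquad x_3=y.
$$

For distinct $i,j\in\{1,2,3\}$, the linear map $(x,y)\mapsto(x_i,x_j)$ has absolute determinant $|a_i-a_j|^\nu>0$. The lemmas used below are proved in the last subsection.

### Proofs of Main Results

**Proof of Theorem 1.** Conditioning on $U$ and using dominated convergence gives

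$$
\lim_{r\downarrow0}\frac{H(r)}{r^\nu}=\kappa:=(2\pi)^{-\nu/2}\,\omega\,\mathbb E|U|^\nu. \tag{11}
$$

Let $r=H^{-1}(\alpha)$. Under (C2), $\alpha\sim\kappa r^\nu$, and therefore $r\to0$ and $r/\theta\to0$.

In (6), condition on $(U,U')$ and substitute $V=rx$ and $V'=(r/\theta)(y-x)$. By (5), this gives $V_i=rx_i$ for $i=1,2,3$. Hence

$$
S(\Sigma_\theta,\alpha)-\alpha=\frac{\omega^2r^{2\nu}}{(2\pi)^\nu\theta^\nu}\;
\mathbb E\iint D(q)\exp\Bigl\{-\frac{r^2|x|^2}{2}-\frac{r^2|y-x|^2}{2\theta^2}\Bigr\}\,d\lambda(x)\,d\lambda(y), \tag{12}
$$

where

$$
q_i=\frac{H(r|x_i|/|U_i|)}{H(r)},\qquad i=1,2,3.
$$

We apply dominated convergence along any sequence satisfying (C2). The exponential factor is at most $1$ and tends to $1$. Almost surely $U_i\to U\ne0$, so (11) gives $q_i\to|x_i|^\nu/|U|^\nu$. The discontinuities of $D$ lie on finitely many hyperplanes of the form $\{q_i=\text{constant}\}$. For each $U\neq0$, the limit of $q$ avoids these hyperplanes for almost every $(x,y)$.

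To obtain a dominating function, put $M=|U|+|U'|$. If $D(q)\ne0$, then $q_i\le1$ for at least two indices. For each of them, $|x_i|\le|U_i|\le M$, because $H$ is strictly increasing. The absolute value of the integrand in (12) is thus at most

$$
2\sum_{1\le i<j\le3}\mathbf 1\{|x_i|\le M,\ |x_j|\le M\}.
$$

The expected integral of this bound is $2\,\mathbb EM^{2\nu}\sum_{1\le i<j\le3}|a_i-a_j|^{-\nu}$, which is finite.

It follows that the expectation in (12) converges to

$$
\mathbb E\iint D\Bigl(\frac{|x_1|^\nu}{|U|^\nu},\frac{|x_2|^\nu}{|U|^\nu},\frac{|x_3|^\nu}{|U|^\nu}\Bigr)\,d\lambda(x)\,d\lambda(y)=I\;\mathbb E|U|^{2\nu},
$$

where we rescaled $(x,y)$ by $|U|$ and used Lemma 5. By (11),

$$
\alpha^2\sim(2\pi)^{-\nu}\omega^2r^{2\nu}\,(\mathbb E|U|^\nu)^2 .
$$

This proves (8). The positivity of $I$ is part of Lemma 5.

For the one-sided tests, assume $\alpha<1/2$ and take $r=H^{-1}(2\alpha)$. Identity (6) holds for the uniform variables $p_i^+$. If $U_i>0$, then $p_i^+/\alpha$ equals the quantity $q_i$ above. Otherwise $p_i^+/\alpha>1$. The same dominating function therefore applies. On $\{U>0\}$, all $U_i$ are eventually positive and the limit of the integrand is unchanged. On $\{U<0\}$, the integrand is eventually zero. By the symmetry of $U$,

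$$
S^+(\Sigma_\theta,\alpha)-\alpha=\{\gamma I/2+o(1)\}\,(2\alpha)^2\,\theta^{-\nu},
$$

as claimed. ∎

**Proof of Theorem 2.** By Theorem 1, there is $\delta\in(0,1/2)$ such that

$$
S(\Sigma_\theta,\alpha)\ge\alpha+\frac{\gamma I}{2}\,\frac{\alpha^2}{\theta^\nu}
\qquad\text{whenever }0<\theta\le\delta\text{ and }0<\alpha\le\delta\theta^\nu. \tag{13}
$$

For $m=1$, we may choose $\delta$ so that (13) also holds for $S^+$. Put $\alpha_0=\delta^{\nu+1}$ and $c_1=\gamma I\delta/4$.

Part (i) follows by taking $\theta=\delta$. For part (ii), let $\alpha\le\alpha_0$ and take $\theta=(\alpha/\delta)^{1/\nu}\le\delta$. Then (13) gives $S(\Sigma_\theta,\alpha)\ge(1+2c_1)\alpha$. By Lemma 6, there is a positive definite matrix with positive entries whose rejection probability is at least $(1+c_1)\alpha$. The argument for $S^+$ is identical. ∎

**Proof of Theorem 3.** Take $\alpha_0$ and $c_1$ from Theorem 2 with $n=3$, and put $c=c_1\alpha_0/2$. For $\alpha\le\alpha_0$, Theorem 2(ii) implies (9).

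Let $\alpha>\alpha_0$. Theorem 2(ii) provides a matrix in $\mathcal C_3$ with positive entries whose rejection probability at level $\beta=\alpha_0$ is at least $(1+c_1)\alpha_0$. Lemma 7 then provides matrices with nonnegative entries whose rejection probabilities at level $\alpha$ have supremum at least

$$
\alpha+(1-\alpha)\frac{c_1\alpha_0}{1-\alpha_0}>\alpha+c\,\alpha(1-\alpha).
$$

One of these matrices satisfies (9) strictly. By Lemma 6, it can be replaced by a positive definite matrix with positive entries. Both lemmas also apply to $S^+$. ∎

**Proof of Theorem 4.** Rescale to unit variances, and let $\rho$ be the correlation. If $|\rho|=1$, then $p_1=p_2$ and $S=\alpha$. Assume now that $|\rho|<1$, and write $(z)_k$ for the rising factorial.

Let $K$ have the negative binomial law

$$
\Pr(K=k)=\frac{(m/2)_k}{k!}\,\rho^{2k}(1-\rho^2)^{m/2},\qquad k=0,1,\dots.
$$

The pair $(|U_1|^2,|U_2|^2)/\{2(1-\rho^2)\}$ is distributed as two variables that, given $K$, are independent gamma variables with shape $m/2+K$ and scale one (Kibble, 1941). Indeed, both pairs have the Laplace transform

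$$
(s,t)\longmapsto\Bigl\{\frac{1-\rho^2}{(1+s)(1+t)-\rho^2}\Bigr\}^{m/2}.
$$

Represent $(|V_1|^2,|V_2|^2)$ in the same way, independently, with $\nu$ in place of $m$ and mixing variable $L$.

Put $B_i=|V_i|^2/(|U_i|^2+|V_i|^2)$ and $J=K+L$. Given $(K,L)$, the variables $B_1$ and $B_2$ are independent with law $\mathrm{Beta}(\nu/2+L,\,m/2+K)$. Let $f$ be the $\mathrm{Beta}(\nu/2,m/2)$ density. Multiplying the conditional density of $B_1$ by the probabilities of $K$ and $L$ shows that $(B_1,J,L)$ has joint density

$$
f(b)\cdot\frac{((m+\nu)/2)_j}{j!}\,\rho^{2j}(1-\rho^2)^{(m+\nu)/2}\cdot\binom jl b^l(1-b)^{j-l}.
$$

Thus $J$ is independent of $B_1$, and the conditional law of $L$ given $(J,B_1)$ is binomial with parameters $J$ and $B_1$. This law increases stochastically with $B_1$. The conditional law of $B_2$ given $(J,L,B_1)$ is $\mathrm{Beta}(\nu/2+L,\,m/2+J-L)$, which increases stochastically with $L$. Consequently, $B_2$ is stochastically increasing in $B_1$.

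Since $p_i$ is a strictly increasing function of $B_i$, the function $t\mapsto\Pr(p_2>\alpha\mid p_1=t)$ is nondecreasing. As $p_1$ is uniform,

$$
2\Pr(p_1\le\alpha/2,\ p_2>\alpha)\le\Pr(p_1\le\alpha,\ p_2>\alpha).
$$

The pair $(p_1,p_2)$ is exchangeable, so

$$
S(\Sigma,\alpha)=\Pr(p_1\le\alpha,\ p_2\le\alpha)+2\Pr(p_1\le\alpha/2,\ p_2>\alpha)\le\Pr(p_1\le\alpha)=\alpha.
$$

∎

### Technical Lemmas

**Lemma 5.** *Let $n\ge3$ and assume (C1). Then*

$$
\iint D\bigl(|x_1|^\nu,|x_2|^\nu,|x_3|^\nu\bigr)\,d\lambda(x)\,d\lambda(y)=I>0 .
$$

**Proof.** Write $q_i=|x_i|^\nu$ and $D_{ij}=R_{ij}-R_i-R_j$. With $T$ defined by (10),

$$
D=D_{12}+D_{13}+D_{23}+T.
$$

All these functions are bounded and vanish unless two of the points $x_i$ lie in the closed unit ball. They are therefore integrable.

*Pair terms.* From the definition of $R_{ij}$,

$$
D_{ij}=\mathbf 1\{w_i<q_i\le w_i+w_j,\ \ w_j<q_j\le w_i+w_j\}-\mathbf 1\{q_i\le w_i,\ q_j\le w_j\}.
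$$

The change of variables $(x,y)\mapsto(x_i,x_j)$ gives

$$
\iint D_{ij}\,d\lambda\,d\lambda=|a_i-a_j|^{-\nu}\,(w_jw_i-w_iw_j)=0.
$$

It remains to integrate $T$.

*Decomposition of the interaction.* For $0<s<t\le1$, define

$$
G_{s,t}=\mathbf 1\{\min(q_1,q_2)\le s\ \text{ or }\ \max(q_1,q_2)\le t\}-\mathbf 1\{q_1\le s\}-\mathbf 1\{q_2\le s\}.
$$

Then $D_{12}=G_{u,2u}$. We evaluate $T+D_{12}=R_{123}-R_{13}-R_{23}+R_3$ in four cases.

- If $q_3\le1-2u$, all four indicators equal one, and the value is $0$.
- If $1-2u<q_3\le1-u$, then $R_3=0$ and $R_{i3}=\mathbf 1\{q_i\le1-u\}$ for $i=1,2$. Also $R_{123}=1$ exactly when $\min(q_1,q_2)\le1-u$ or $\max(q_1,q_2)\le1$. The value is $G_{1-u,1}$.
- If $1-u<q_3\le1$, then $R_3=0$ and $R_{i3}=R_i$ for $i=1,2$. Also $R_{123}=1$ exactly when $\min(q_1,q_2)\le u$ or $\max(q_1,q_2)\le1$. The value is $G_{u,1}$.
- If $q_3>1$, the third coordinate plays no role, and the value is $G_{u,2u}$.

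Hence

$$
T=-G_{u,2u}\,\mathbf 1\{q_3\le1\}+G_{1-u,1}\,\mathbf 1\{1-2u<q_3\le1-u\}+G_{u,1}\,\mathbf 1\{1-u<q_3\le1\}. \tag{14}
$$

*Integration over $x$.* Fix $y$ with $|y|\le1$, and let $(s,t)$ be one of the three pairs in (14). Each satisfies $t-s\ge u$. The derivative of $z\mapsto z^{1/\nu}$ is at least $1/\nu$ on $(0,1]$, so

$$
t^{1/\nu}-s^{1/\nu}\ge\frac1{n\nu}.
$$

Moreover,

$$
x_2-x_1=\eta\,(y-x_1)=\frac{\eta}{1-\eta}\,(y-x_2).
$$

If either $x_1$ or $x_2$ lies in the unit ball, it follows from (C1) that

$$
|x_2-x_1|\le\frac{2\eta}{1-\eta}\le\frac1{n\nu}.
$$

Thus $\min(q_1,q_2)\le s$ implies $\max(q_1,q_2)\le t$, and

$$
G_{s,t}=\mathbf 1\{\max(q_1,q_2)\le t\}-\mathbf 1\{q_1\le s\}-\mathbf 1\{q_2\le s\}.
$$

Put $b=(1-\eta)^{-\nu}$ and $g_t(y)=\lambda\{x:q_1\le t<q_2\}$. We have $\lambda\{x:q_1\le s\}=s$ and $\lambda\{x:q_2\le s\}=bs$. Therefore

$$
\int G_{s,t}\,d\lambda(x)=t-g_t(y)-(1+b)s. \tag{15}
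$$

If $|x|\le1$, then $|x_2|\le1$ by convexity of the unit ball. Hence $g_1(y)=0$.

*Integration over $y$.* The three sets of $y$ in (14) have $\lambda$-measures $1$, $u$ and $u$. By (15),

$$
\begin{aligned}
\iint T\,d\lambda\,d\lambda
&=\int_{|y|\le1}g_{2u}(y)\,d\lambda(y)-\{2u-(1+b)u\}\\
&\qquad+u\{1-(1+b)(1-u)\}+u\{1-(1+b)u\}\\
&=\int_{|y|\le1}g_{2u}(y)\,d\lambda(y).
\end{aligned}
$$

Since $2u=2/n<1$, the last integral is the probability $I$ in (7).

*Positivity.* Let $e$ be a unit vector and $\varrho=(2/n)^{1/\nu}<1$. At $(x,y)=(\varrho e,e)$ we have $|x_2|=(1-\eta)\varrho+\eta>\varrho$. This strict inequality persists when $x$ and $y$ are moved slightly toward the origin. The open set $\{|x|<\varrho,\ |y|<1,\ |x_2|>\varrho\}$ is therefore nonempty, and $I>0$. ∎

**Lemma 6.** *For fixed $n$ and $\alpha$, the map $\Sigma\mapsto S(\Sigma,\alpha)$ is continuous on $\mathcal C_n$. For $m=1$, so is $\Sigma\mapsto S^+(\Sigma,\alpha)$. Every $\Sigma\in\mathcal C_n$ with nonnegative entries is a limit of positive definite matrices with positive entries.*

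**Proof.** Realize the data matrix as $Z\Sigma^{1/2}$, where $Z$ has independent standard normal entries. The positive semidefinite square root is continuous. If $\Sigma_k\to\Sigma\in\mathcal C_n$, the data therefore converge almost surely. So do the p-values, because the limiting $U_i$ are nonzero almost surely.

Each limiting p-value is uniform, so almost surely none of them equals one of the thresholds $j\alpha/n$. The rejection indicators thus converge almost surely, and bounded convergence proves continuity.

For the last assertion, use $\Sigma+\varepsilon(\mathrm{Id}+\mathbf 1\mathbf 1^{\mathrm T})$ and let $\varepsilon\downarrow0$. ∎

The final lemma raises the level of a counterexample. It passes to the limiting empirical distribution of many independent p-values, a standard device in the analysis of step-up tests (see, for example, Finner et al., 2007).

**Lemma 7.** *Let $0<\beta<\alpha<1$. Suppose that $\Sigma_0\in\mathcal C_3$ has nonnegative entries, and put $s=S(\Sigma_0,\beta)$. Then the supremum of $S(\Sigma,\alpha)$ over all $n$ and all $\Sigma\in\mathcal C_n$ with nonnegative entries is at least*

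$$
\alpha+(1-\alpha)\,\frac{s-\beta}{1-\beta}.
$$

*For $m=1$, the same holds with $S^+$ in place of $S$.*

**Proof.** Fix $\beta'\in(\beta,\alpha)$, and define $\tau\in(0,1)$ by

$$
\alpha(1-\tau)=\frac{\alpha-\beta'}{1-\beta'}.
$$

Then

$$
1-\alpha(1-\tau)=\frac{1-\alpha}{1-\beta'},\qquad
\frac{\tau}{\beta'}+1-\tau=\frac1\alpha. \tag{16}
$$

Take $M$ identical copies of each of the three variables with covariance $\Sigma_0$. Append $N$ standard normal variables that are independent of each other and of the first three. The resulting covariance matrix has nonnegative entries and dimension $n=3M+N$. Let $M,N\to\infty$ with $3M/n\to\tau$.

The appended variables have independent uniform p-values $\pi_1,\dots,\pi_N$. Put $t_j=j\beta/3$ for $j=1,2,3$, and define the events

$$
\begin{aligned}
A&=\{\pi_{(k)}\le k\alpha/n\ \text{ for some }k\le N\},\\
B&=\{\text{for some }j\le3,\text{ at least }j\text{ of the three original p-values are at most }t_j\},\\
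C&=\bigl\{jM+\#\{i:\pi_i\le t_j\}\ge nt_j/\alpha\ \text{ for }j=1,2,3\bigr\}.
\end{aligned}
$$

For independent uniform p-values, (1) is an equality (Simes, 1986). Applying this at level $\alpha N/n$ gives $\Pr(A)=\alpha N/n\to\alpha(1-\tau)$. The event $B$ is independent of $A$ and has probability $s$. By the law of large numbers and (16),

$$
\frac{jM+\#\{i:\pi_i\le t_j\}}{n}\ \longrightarrow\ t_j\Bigl(\frac{\tau}{\beta}+1-\tau\Bigr)>\frac{t_j}{\alpha}
$$

in probability. Hence $\Pr(C)\to1$.

The Simes test of all $n$ hypotheses rejects on $A$. It also rejects on $B\cap C$. Indeed, on that event there is a $j$ for which the number $k$ of p-values not exceeding $t_j$ satisfies $k\ge nt_j/\alpha$, and then $p_{(k)}\le t_j\le k\alpha/n$.

The rejection probability is thus at least $\Pr(A\cup B)-\Pr(C^c)$. By (16), this lower bound converges to

$$
1-\frac{(1-\alpha)(1-s)}{1-\beta'}.
$$

Letting $\beta'\downarrow\beta$ gives the claim. The proof applies without change to the one-sided p-values. ∎
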